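\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\hh}{\dot{\mathbb H}}
\newcommand{\cs}{\mathcal S_0}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\cp}{\mathcal P}

\begin{document}

\title[The exact range of Gevrey regularity]{The exact range of Gevrey regularity for a class of dissipative equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $u_t+\Lambda^\kappa u=T_0(T_1u\cdots T_nu)$ on $\R^d$, where the $T_i$ are possibly nonlocal operators of prescribed orders. For all $\kappa>0$ and $1<p<\infty$ we determine, endpoints included, the homogeneous potential spaces $\hh^{\beta_0}_p$ in which all equations of this class have Gevrey regular solutions. Inside the range, solutions exist locally for large data and globally for small critical data. They are analytic if $\kappa\ge1$ and of Gevrey class $1/\kappa$ if $\kappa<1$. For $\kappa>1$ and subcritical data, the radius of analyticity is at least an explicit multiple of $t^{1/\kappa}|\log t|^{1-1/\kappa}$ near $t=0$. Below the range, some equation of the class has no regular solution for certain arbitrarily small data. This extends a theorem of Bae and Biswas to its optimal range, and shows that its statement needs a lower bound on $\beta_0$ besides the one given by scaling.
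\end{abstract}

\maketitle

\section{INTRODUCTION}

Dissipation often makes the solution of a nonlinear evolution equation analytic in space immediately, even when the initial datum is only a distribution. Since the work of Foias and Temam \cite{FT}, this effect has been measured with Gevrey norms. A bound in such a norm controls the radius of analyticity and all higher derivatives at once.

In this paper we consider
\begin{equation}\label{eq}
u_t+\Lambda^\kappa u=G(u):=T_0(T_1u\cdots T_nu),\qquad u(0)=u_0\in\hh^{\beta_0}_p(\R^d),
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $T_i$ is an operator of order $\alpha_i$ commuting with $\Lambda$. The regularity singled out by scaling is
\[
\beta_c=\frac dp-\frac1{n-1}\Big(\kappa-\sum_{i=0}^n\alpha_i\Big).
\]
Bae and Biswas \cite[Theorem 2.1]{BB} state that \eqref{eq} has an analytic solution, with radius at least $ct^{1/\kappa}$, when $\alpha_i\ge0$, $\beta_c\le\beta_0<d/p$ and
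\begin{equation}\label{old}
\kappa>1,\qquad \sum_{i=0}^n\alpha_i\le\kappa,\qquad
\min_{1\le i\le n}\alpha_i>\max\Big\{\frac1n\sum_{i=1}^n\alpha_i-\frac d{np},\ \beta_c-\frac dp\Big\}.
\end{equation}
Our aim is to replace these hypotheses by necessary and sufficient ones.

\subsection*{The range of regularity}
We show that the correct conditions are
\[
\max\Big\{\beta_c,\,-\alpha_0-\frac{(n-1)d}p\Big\}\le\beta_0<\frac dp+\min_{1\le i\le n}\alpha_i,
\qquad \beta_0>\frac dp-d-\alpha_0,
\]
for every $\kappa>0$. The upper bound is what gives a meaning to $T_iu$. If any lower bound fails, then existence fails for some equation of the class.

Much is known when no operator acts on the individual factors. The method of time-weighted norms \cite{We,Ka} gives existence in Lebesgue, Sobolev and Besov spaces; see Ribaud \cite{Ri} and Miao, Yuan and Zhang \cite{MYZ}. Molinet and Tayachi \cite{MT} found the optimal $L^2$-based Sobolev range for the one-dimensional quadratic equation with $1<\kappa\le2$. Failure of well-posedness at or above the scaling index, for power nonlinearities, is shown in \cite{IO,BC,COW}. Optimal global well-posedness for semilinear heat equations is also the subject of the recent preprint of Diebou and Phuc \cite{DP}, and we claim no priority for existence in that special case. To our knowledge, the exact range for the class \eqref{eq} has not been determined before, with or without Gevrey estimates.

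One endpoint is critical in two ways. There we add a square function to the norm, in the spirit of Koch and Tataru \cite{KT}. Our counterexamples use the transfer from high to low frequencies of \cite{BT,BP,IO} and positivity of the Fourier transform as in \cite{MS}.

\subsection*{Analyticity}
Gevrey estimates in $L^p$ usually rely on Lemari\'e-Rieusset's device \cite{LR} of replacing $\Lambda$ by the multiplier $\Lambda_1$ with symbol $\sum_i|\xi_i|$; see \cite{BBT,BB}. Biswas, Martinez and Silva \cite{BMS} treat the quasi-geostrophic equation with $\kappa<1$ by bilinear multiplier estimates. Huang and Wang \cite{HW} use exponentially weighted decompositions into unit cubes.

We instead write the solution as a series of functions whose spectra at time $t$ lie in balls of radius $kt^{-1/\kappa}$, and attach a weight to $k$. This is a time-dependent form of Bernstein's classical description of analytic functions by their rate of approximation. It makes the product estimate in Gevrey norms a formal consequence of the unweighted one, also for the square function norm.

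Herbst and Skibsted \cite{HS} discovered that smallness of the data can be traded for a larger radius. Chemin, Gallagher and Zhang \cite{CGZ} used this to get the radius $(2(\beta_0-\beta_c)\,t|\log t|)^{1/2}$, to leading order, for semilinear systems with $\kappa=p=2$. For the Navier--Stokes equations, see \cite{Zh} for $L^p$ data and \cite{LZ} for a second order term. Building their idea into our weight extends the leading order bound to all $\kappa>1$ and to the whole subcritical range above.

Section 2 contains the main results and Section 3 their consequences for decay. The proofs are in Sections 4 and 5. The Appendix lists the inequalities that we quote and proves a kernel estimate.

\section{MAIN RESULTS}

Throughout, $d\ge1$, $n\ge2$, $\kappa>0$, $1<p<\infty$, and
\[
\gamma=\min\{\kappa,1\},\qquad \delta=\beta_0-\beta_c .
\]
The \emph{spectrum} of a distribution is the support of its Fourier transform. Let $\cs$ be the space of Schwartz functions with compact spectrum in $\R^d\setminus\{0\}$. The space $\hh^\beta_p$ is the completion of $\cs$ under $\|\Lambda^\beta f\|_{L^p}$. Its elements are tempered distributions if $\beta<d/p$, and are defined modulo polynomials otherwise.

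We fix real orders $\alpha_0,\dots,\alpha_n$ with
\begin{equation}\label{orders}
\alpha_0+\alpha_i\ge0,\qquad 1\le i\le n.
\end{equation}
The operators are \emph{admissible} if $T_i=M_i\Lambda^{\alpha_i}$, where $M_i$ is bounded on $L^q$ for every $1<q<\infty$ and commutes on $L^2$ with the self-adjoint operator $\Lambda$. This includes the operators of \cite{BB}. By density, $M_i$ commutes with the powers of $\Lambda$ and with the radial multipliers used below. In particular it is bounded on each $\hh^\beta_q$, and it preserves the property of having spectrum in a given closed ball centered at the origin.

The conditions of the Introduction are
\begin{align}
\beta_0&<d/p+\min\{\alpha_1,\dots,\alpha_n\},\tag{H1}\\
\beta_0&\ge\beta_c,\tag{H2}\\
\beta_0+\alpha_0&\ge-(n-1)d/p,\tag{H3}\\
\beta_0+\alpha_0&>d/p-d.\tag{H4}
\end{align}

Assume (H1). A \emph{regular solution} on $[0,T)$ is a function $u\in C([0,T);\hh^{\beta_0}_p)$ with $u(0)=u_0$, which belongs to $C((0,T);\hh^{\beta_0+\beta}_p)$ for all $\beta>0$ and satisfies
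\begin{equation}\label{mild}
u(t)=e^{-(t-t')\Lambda^\kappa}u(t')+\int_{t'}^te^{-(t-s)\Lambda^\kappa}G(u(s))\,ds,\qquad 0<t'<t<T,
\end{equation}
when tested against $\cs$. By (H1), each $T_iu(s)$, $1\le i\le n$, lies in $L^q\cap L^\infty$ for large $q$, so $G(u(s))$ is defined. Letting $t'\to0$ gives the usual integral equation for mild solutions. The \emph{Picard iterates} are those of this integral equation, starting from $u^{(0)}=e^{-t\Lambda^\kappa}u_0$.

\subsection{Existence and Gevrey regularity}

\begin{theorem}\label{main}
Let the $T_i$ be admissible and assume \textup{(H1)--(H4)}. Let $\lambda>0$ be arbitrary if $\kappa>1$, and let $0<\lambda<1$ if $\kappa\le1$. For every $u_0\in\hh^{\beta_0}_p$ there is $T>0$ such that the Picard iterates converge to a regular solution of \eqref{eq} on $[0,T)$, and
\begin{equation}\label{gev}
\sup_{0<t<T}t^{\beta/\kappa}\big\|e^{\lambda(t^{1/\kappa}\Lambda)^\gamma}u(t)\big\|_{\hh^{\beta_0+\beta}_p}\le C\|u_0\|_{\hh^{\beta_0}_p}\qquad\text{for every }\beta\ge0.
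\end{equation}
The constant $C$ depends on $\beta$ and $\lambda$ but not on $u_0$ or $T$. There is $\epsilon>0$, independent of $u_0$, such that one may take any $T$ with
\begin{equation}\label{time}
T^{\delta/\kappa}\|u_0\|_{\hh^{\beta_0}_p}\le\epsilon .
\end{equation}
In particular, one may take $T=\infty$ if $\beta_0=\beta_c$ and $\|u_0\|_{\hh^{\beta_c}_p}\le\epsilon$.
\end{theorem}

Let $R(t)$ be the supremum of all $R$ with $e^{R\Lambda}u(t)\in\hh^{\beta_0}_p$. Then $u(t)$ extends holomorphically to $\{|\mathrm{Im}\,z|<R(t)\}$.

\begin{theorem}\label{radius}
In Theorem \ref{main} let $\kappa>1$. For every $a>1$ there is $\epsilon_a>0$, independent of $\lambda$, such that one may take
\[
\epsilon=\epsilon_a\exp\big(-a(\kappa-1)(\lambda/\kappa)^{\kappa/(\kappa-1)}\big).
\]
Consequently $t^{-1/\kappa}R(t)\to\infty$ as $t\to0$ if $\delta=0$, while for $\delta>0$
\begin{equation}\label{log}
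\liminf_{t\to0}\frac{R(t)}{t^{1/\kappa}|\log t|^{1-1/\kappa}}\ge\kappa^{1/\kappa}\Big(\frac\delta{\kappa-1}\Big)^{1-1/\kappa}.
\end{equation}
\end{theorem}

\begin{remark}\label{systems}
The proofs use only multilinear estimates. They apply unchanged to vector-valued $u$ and to finite sums of terms \eqref{eq} with the same orders.
\end{remark}

\begin{remark}
Of the hypotheses \eqref{old}, only $\min\alpha_i>\beta_c-d/p$ survives, and the restriction $\beta_0<d/p$ is gone. For $\kappa>1$, estimate \eqref{gev} gives the estimate of \cite{BB} for $e^{ct^{1/\kappa}\Lambda_1}u(t)$ with any $c>0$, and with a constant $C$ in place of their $2$. Indeed, if $\lambda>c\sqrt d$, then $e^{c\sum|\xi_i|-\lambda|\xi|}$ agrees on each orthant with a Mikhlin symbol. For $\kappa=2$ the constant in \eqref{log} is the $\sqrt{2\delta}$ of \cite{HS,CGZ}. For $\kappa\le1$ the weight in \eqref{gev} is $e^{\lambda t\Lambda^\kappa}$, and $\lambda>1$ is impossible already for $G=0$. We do not treat $\lambda=1$ in that case.
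\end{remark}

\subsection{Necessity of the conditions}

\begin{theorem}\label{neg}
\textup{(i)} Assume that \textup{(H1)} holds and one of \textup{(H2)--(H4)} fails. Then there are admissible Fourier multipliers $T_i$, with real radial symbols, and real data $u_0\in\hh^{\beta_0}_p$ of arbitrarily small norm, for which \eqref{eq} has no regular solution on any interval $[0,T)$.

\textup{(ii)} Let $T_i=\Lambda^{\alpha_i}$ for all $i$, and assume that one of \textup{(H1)--(H4)} fails. For every $\varepsilon>0$ there are $0<t<\varepsilon$ and a real $u_0\in\cs$, with $\hat u_0\ge0$ and $\|u_0\|_{\hh^{\beta_0}_p}\le\varepsilon$, having the following property. Every Picard iterate $u^{(k)}$, $k\ge1$, and every mild solution on $[0,t]$ with nonnegative Fourier transform has $\hh^{\beta_0}_p$ norm at least $1/\varepsilon$ at time $t$.

\textup{(iii)} If $T_i=\Lambda^{\alpha_i}$ and $\beta_0>\beta_c$, the conclusion of \textup{(ii)} holds without the requirement $t<\varepsilon$.
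\end{theorem}

In (ii) and (iii) the integral equation is read in Fourier variables, where all its terms are nonnegative, and the norm is allowed to be infinite. Part (iii) shows that the global statement of Theorem \ref{main} is confined to $\beta_0=\beta_c$. Theorems \ref{main} and \ref{neg}(i) give the following.

\begin{cor}\label{iff}
Assume \textup{(H1)}. The following are equivalent.
\begin{itemize}
\item[(a)] Conditions \textup{(H2)--(H4)} hold.
\item[(b)] For all admissible operators of the given orders, every $u_0\in\hh^{\beta_0}_p$ has a local regular solution.
\item[(c)] For all admissible operators of the given orders, the conclusion of Theorem \ref{main} holds.
\end{itemize}
\end{cor}

This is a statement about the class. A particular equation with cancellations may be solvable in a larger range.

\begin{remark}
Conditions (H3) and (H4) are absent from \cite[Theorem 2.1]{BB}, and that statement is not correct without them. Take $u_t-u_{xx}=u^2$ with $d=1$, $p=2$ and $-3/2\le\beta_0\le-1/2$. Its hypotheses hold, and its conclusion would give a regular solution. For a real regular solution, the Fourier transform of the integral in \eqref{mild} is continuous and equals $\int_{t'}^t\|u(s)\|_{L^2}^2ds$ at $\xi=0$. Since $|\xi|^{\beta_0}$ is not square integrable near $0$, this number must vanish, so $u\equiv0$. The proof in \cite{BB} requires an exponent $\beta<\kappa/n$ with $n(\beta_0+\beta)>\sum_{i\ge1}\alpha_i+(n-1)d/p$. At $\beta_0=\beta_c$ this forces $\beta_c+\alpha_0>0$, which is stronger than (H3) and (H4).
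\end{remark}

\section{APPLICATIONS: DECAY FOR SMALL CRITICAL DATA}

\begin{theorem}\label{decay}
Let the $T_i$ be admissible, put $\sigma_*=(\kappa-\sum_{i=0}^n\alpha_i)/(n-1)$, and assume
\begin{equation}\label{crit}
-\min_{1\le i\le n}\alpha_i<\sigma_*<d+\alpha_0,\qquad \sigma_*-\alpha_0\le\frac{nd}p .
\end{equation}
If $\|u_0\|_{\hh^{\beta_c}_p}$ is small enough, then \eqref{eq} has a global regular solution with
\[
\|u(t)\|_{\hh^{\beta_c+\zeta}_p}\le C^\zeta\zeta^{\zeta/\gamma}\,t^{-\zeta/\kappa}\|u_0\|_{\hh^{\beta_c}_p},\qquad t>0,\quad\zeta\ge1,
\]
where $C$ does not depend on $t$, $\zeta$ or $u_0$.
\end{theorem}

\subsection{Power nonlinearities}
For $G(u)=\pm u^n$ and any $\kappa>0$, condition \eqref{crit} reads $n>1+\kappa/d$ and $p\le n(n-1)d/\kappa$. At the largest $p$ we have $\beta_c=-\kappa/n$. For $\kappa=2$ and this $p$, Brandolese and Cortez \cite{BC} showed that data which are small in $\dot B^{-2/n}_{p,q}$, $q>n$, can blow up. Since $\hh^{-2/n}_p$ embeds in $\dot B^{-2/n}_{p,q}$ only for $q\ge p>n$, the endpoint cannot be reached through that embedding.

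\subsection{Gradient nonlinearities}
By Remark \ref{systems}, Theorem \ref{decay} applies for every $1<p<\infty$ to
\[
u_t+\Lambda^\kappa u=|\nabla u|^2\quad(1<\kappa\le2),\qquad\qquad u_t+\Delta^2u=\nabla\cdot(|\nabla u|^2\nabla u).
\]
The critical indices are $d/p+2-\kappa$ and $d/p$. Both are excluded by the restriction $\beta_0<d/p$ in \cite{BB}.

\section{PROOFS OF MAIN RESULTS}

We write $\|\cdot\|_q$ for the $L^q$ norm and $|f|_\sigma=\|\Lambda^\sigma f\|_p$. The labels (A1)--(A5) refer to the Appendix. Set
\[
b_0=\alpha_0+\beta_0,\qquad b_i=\alpha_i-\beta_0,\qquad \theta_i=b_i+\frac dp\quad(1\le i\le n),
\]
\[
h=\frac{(n-1)d}p,\qquad m=h+\sum_{i=0}^nb_i=\kappa-(n-1)\delta .
\]
The function $v=\Lambda^{\beta_0}u$ has datum $v_0\in L^p$, and \eqref{eq} becomes
\[
v_t+\Lambda^\kappa v=N(v,\dots,v),\qquad N(f_1,\dots,f_n)=M_0\Lambda^{b_0}\prod_{i=1}^nM_i\Lambda^{b_i}f_i .
\]
Condition \eqref{orders} reads $b_0+b_i\ge0$, and (H1)--(H4) read, in order,
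\[
\theta_i>0\ \text{ for all }i,\qquad m\le\kappa,\qquad b_0\ge-h,\qquad b_0>d/p-d .
\]
We assume all of them until Section \ref{secneg}.

\subsection{Estimates without Gevrey weights}
Choose a smooth $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Let $\psi_1(r)=\chi(r-1)$ and $\psi_j(r)=\chi(r-j)-\chi(r-j+1)$ for $j\ge2$. On $[0,\infty)$ these functions sum to $1$, and $\psi_j$ is supported in $[j-1,j+1]$. Fix $0<\nu<1$ and put
\[
S_j(t)=\psi_j(t^{1/\kappa}\Lambda)e^{-t\Lambda^\kappa},\qquad A_j=j^{-2}e^{-\nu(j+1)^\kappa}.
\]
Constants may depend on $\nu$, but never on $j$ or $T$. Let $\cm$ be the Hardy--Littlewood maximal operator. The first lemma is proved in the Appendix.

\begin{lemma}\label{kernel}
\textup{(a)} For $\sigma>-d$, the kernel of $\Lambda^\sigma S_j(t)$ is bounded by $CA_j(t^{1/\kappa}+|x|)^{-d-\sigma}$.

\textup{(b)} For $\sigma\ge0$, this kernel has $L^1$ norm at most $CA_jt^{-\sigma/\kappa}$, and $|\Lambda^\sigma S_j(t)f|\le CA_jt^{-\sigma/\kappa}\cm f$.

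\textup{(c)} Let $\beta\ge0$ and $0<\lambda<\lambda'$. If $f\in L^p$ has spectrum in $\{|\xi|\le kt^{-1/\kappa}\}$, then
\[
t^{\beta/\kappa}\big|e^{\lambda(t^{1/\kappa}\Lambda)^\gamma}f\big|_\beta\le Ce^{\lambda'k^\gamma}\|f\|_p,
\]
with $C$ independent of $k\ge0$ and $t>0$.
\end{lemma}

\begin{lemma}\label{product}
There are $\mu\ge0$, $0<\ell<\kappa$, $0<\rho_0<d/p$ and $\rho_1>\kappa$, with $\mu>0$ unless $b_0=-h$, such that the following holds. Let
\[
E=\hh^{\rho_0}_p\cap\hh^{\rho_1}_p,\qquad [f]_s=\max\{s^{\rho_0/\kappa}|f|_{\rho_0},\ s^{\rho_1/\kappa}|f|_{\rho_1}\}.
\]
Then for all $s>0$ and $f,f_1,\dots,f_n\in E$,
\begin{gather}
|N(f_1,\dots,f_n)|_\zeta\le Cs^{-(m+\zeta)/\kappa}\prod_{i=1}^n[f_i]_s,\qquad-\mu\le\zeta\le\rho_1-\ell,\label{prod}\\
\|\Lambda^{b_i}f\|_\infty\le Cs^{-\theta_i/\kappa}[f]_s,\qquad 1\le i\le n.\label{sup}
\end{gather}
Moreover $b_0+b_i<\kappa$ for $1\le i\le n$, and $\rho_0\le b_i\le\rho_1$ if $b_0=-h$.
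\end{lemma}

\begin{proof}
The $M_i$ are bounded on every $\hh^\sigma_p$, so we may take $M_i=I$. We first let $f_i\in\cs$. Fix $0<\eta<\min\{d/(np),\theta_1,\dots,\theta_n\}$ and put $\ell=\max_{i\ge1}(b_0+b_i)+(n-1)\eta$. For each $1\le k\le n$,
\[
m=b_0+b_k+\sum_{i\ne k}\theta_i .
\]
Hence $0<\ell<m\le\kappa$ and $\theta_i\le\kappa$. Write $z=b_0+\zeta$.

Suppose $z>0$. Apply (A2), placing the differentiated factor in $L^q$ with $d/q=d/p-(n-1)\eta$ and the others in $L^{d/\eta}$. Then (A1) gives
\begin{equation}\label{p1}
|N(f_1,\dots,f_n)|_\zeta\le C\sum_{k=1}^n|f_k|_{z+b_k+(n-1)\eta}\prod_{i\ne k}|f_i|_{\theta_i-\eta}.
\end{equation}

Suppose instead that $-h\le z\le0$ and $z>d/p-d$. Define $r$ by $d/r=d/p-z$, so that $1<r\le p\le nr$. By (A1), H\"older's inequality and (A1) again,
\begin{equation}\label{p2}
|N(f_1,\dots,f_n)|_\zeta\le C\prod_{i=1}^n\|\Lambda^{b_i}f_i\|_{nr}\le C\prod_{i=1}^n|f_i|_{b_i+(z+h)/n}.
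\end{equation}
In each product on the right of \eqref{p1} or \eqref{p2}, the indices add up to $m+\zeta$.

Put $\rho_1=2\kappa+|b_0|$. For $\zeta=\rho_1-\ell$ we have $z>0$, and all indices in \eqref{p1} lie in $(0,\rho_1]$. For $\zeta=-\mu$ there are three cases.
\begin{itemize}
\item If $b_0>0$, take $0<\mu<\min\{b_0,\eta\}$ and use \eqref{p1}.
\item If $-h<b_0\le0$, take $\mu>0$ with $b_0-\mu>\max\{-h,d/p-d\}$ and use \eqref{p2}. Here $b_i\ge-b_0\ge0$.
\item If $b_0=-h$, take $\mu=0$ and use \eqref{p2}. The indices are then $b_i\ge h$.
\end{itemize}
In each case the indices are positive, and their sum is $m-\mu<\rho_1$.

Choose $\rho_0\in(0,d/p)$ below all the indices used at these two values of $\zeta$. By (A1), $|f|_\sigma\le Cs^{-\sigma/\kappa}[f]_s$ for $\rho_0\le\sigma\le\rho_1$. This proves \eqref{prod} at the two extreme values of $\zeta$, and (A1) gives the intermediate ones. Since $\rho_0<\theta_i<\rho_1$, the last inequality in (A1) gives \eqref{sup}.

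Finally, $\cs$ is dense in $E$, and $\Lambda^{b_i}$ maps $E$ boundedly into $L^{d/\eta}\cap L^\infty$. So the extension of $N$ by density is the original nonlinearity.
\end{proof}

We call $m=\kappa$, $b_0=-h$ the \emph{endpoint case}. In that case (H4) and \eqref{orders} give
\begin{equation}\label{endpt}
2\le n<p,\qquad 0<h<d,\qquad b_i\ge h,\qquad b_1+\dots+b_n=\kappa .
\end{equation}
Let $\cl=L^p(\R^d;L^n((0,T),dt/t))$, with the time norm taken first. In the endpoint case the $M_i$ are bounded on $\cl$, by (A5).

Let $X=X_T$ be the Banach space of all $v\in C((0,T);E)$ for which
\[
\|v\|_X=\sup_{0<t<T}[v(t)]_t+\sum_{i=1}^n\big\|t^{b_i/\kappa}\Lambda^{b_i}v\big\|_\cl
\]
is finite. \emph{The sum is included only in the endpoint case.} Let $Z=Z_T$ be the space of bounded continuous functions from $(0,T)$ to $L^p$, with the supremum norm. We allow $T=\infty$ when $\delta=0$.

\begin{lemma}\label{linear}
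For $v_0\in L^p$ we have $\|S_j(\cdot)v_0\|_X+\|S_j(\cdot)v_0\|_Z\le CA_j\|v_0\|_p$. Moreover $\|S_j(\cdot)v_0\|_{X_T}\to0$ as $T\to0$.
\end{lemma}

\begin{proof}
The two supremum norms are bounded by Lemma \ref{kernel}(b). Since $\rho_0>0$, the supremum of $[S_j(t)v_0]_t$ tends to $0$ with $T$ when $v_0\in\cs$. By density this holds for all $v_0\in L^p$.

In the endpoint case, write $t^{b_i/\kappa}\Lambda^{b_i}S_j(t)=g(t^{1/\kappa}\Lambda)$ with $g(r)=r^{b_i}\psi_j(r)e^{-r^\kappa}$. Since $b_i>0$,
\[
\|(r\partial_r)^kg\|_{L^2(dr/r)}\le CA_j,\qquad 0\le k\le d+1.
\]
So (A3), applied to the $L^2(dt/t)$-valued symbol $r\mapsto g(t^{1/\kappa}r)$, bounds $g(t^{1/\kappa}\Lambda)v_0$ in $L^p_xL^2(dt/t)$ by $CA_j\|v_0\|_p$. Lemma \ref{kernel}(b) and the maximal theorem give the same bound in $L^p_xL^\infty_t$. H\"older's inequality then gives the bound in $\cl$. This norm tends to $0$ with $T$ by dominated convergence.
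\end{proof}

For $v_1,\dots,v_n\in X$ define
\[
B_j(v_1,\dots,v_n)(t)=\lim_{t'\to0}\int_{t'}^tS_j(t-s)N(v_1(s),\dots,v_n(s))\,ds .
\]

\begin{lemma}\label{duhamel}
The limit exists in $E\cap L^p$, locally uniformly in $t\in(0,T)$, and
\[
\|B_j(v_1,\dots,v_n)\|_X+\|B_j(v_1,\dots,v_n)\|_Z\le CA_jT^{(n-1)\delta/\kappa}\prod_{i=1}^n\|v_i\|_X .
\]
\end{lemma}

\begin{proof}
We may assume $\|v_i\|_X=1$. We may also assume $M_0=I$, since $M_0$ is bounded for all the norms involved. Write $B_j=I_1+I_2$, where $I_1$ is the integral over $(0,t/2)$ and $I_2$ the integral over $(t/2,t)$. Note that $1-m/\kappa=(n-1)\delta/\kappa$.

\emph{Step 1: the supremum norms of $I_2$.} Let $\sigma\in\{0,\rho_0,\rho_1\}$ and $\zeta=\max\{\sigma-\ell,0\}$. Then $0\le\sigma-\zeta\le\ell<\kappa$. Lemma \ref{kernel}(b) and \eqref{prod} give
\[
t^{\sigma/\kappa}|I_2(t)|_\sigma\le CA_jt^{\sigma/\kappa}\int_{t/2}^t(t-s)^{-(\sigma-\zeta)/\kappa}s^{-(m+\zeta)/\kappa}ds\le CA_jt^{1-m/\kappa}.
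\]

\emph{Step 2: $I_1$ outside the endpoint case.} Here $m-\mu<\kappa$. For the same values of $\sigma$,
\[
t^{\sigma/\kappa}|I_1(t)|_\sigma\le CA_jt^{\sigma/\kappa}\int_0^{t/2}(t-s)^{-(\sigma+\mu)/\kappa}s^{-(m-\mu)/\kappa}ds\le CA_jt^{1-m/\kappa}.
\]

\emph{Step 3: $I_1$ in the endpoint case.} Put
\[
w_i=M_i\Lambda^{b_i}v_i,\qquad F=w_1\cdots w_n,\qquad F^*(x)=\int_0^T|F(s,x)|\,ds,
\]
so that $N=\Lambda^{-h}F$. We have $\|s^{b_i/\kappa}w_i\|_\cl\le C$ and $\prod_is^{b_i/\kappa}=s$. H\"older's inequality, first in $s$ and then in $x$, gives $\|F^*\|_{p/n}\le C$.

For $\sigma\ge0$, Lemma \ref{kernel}(a) applies to $\Lambda^{\sigma-h}S_j(t-s)$, because $h<d$. Hence
\begin{equation}\label{far}
t^{\sigma/\kappa}|\Lambda^\sigma I_1(t,x)|\le CA_j\int_{\R^d}\frac{t^{\sigma/\kappa}}{(t^{1/\kappa}+|x-y|)^{d-h+\sigma}}\,F^*(y)\,dy .
\end{equation}
The kernel in \eqref{far} is at most $|x-y|^{h-d}$. If $\sigma>0$, its norm in $L^n((0,\infty),dt/t)$ equals $C|x-y|^{h-d}$. Convolution with $|x|^{h-d}$ maps $L^{p/n}$ to $L^p$, by (A1) and $p>n$. Taking $\sigma=0,\rho_0,\rho_1$ bounds the supremum norms of $I_1$ by $CA_j$. Taking $\sigma=b_i$ and using Minkowski's inequality bounds its $\cl$ norms by $CA_j$.

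\emph{Step 4: the $\cl$ norms of $I_2$.} Estimate $w_1$ in $\cl$ and the other factors by \eqref{sup}. Since $b_1+\theta_2+\dots+\theta_n=\kappa+h$, the function $\tilde F(s)=s^{1+h/\kappa}F(s)$ satisfies $\|\tilde F\|_\cl\le C$. Recall that $0\le b_i-h=b_0+b_i<\kappa$. Lemma \ref{kernel}(b) and the substitution $s=\vartheta t$ give
\[
t^{b_i/\kappa}|\Lambda^{b_i}I_2(t,x)|\le CA_j\int_{1/2}^1(1-\vartheta)^{-(b_i-h)/\kappa}\,\cm[\tilde F(\vartheta t)](x)\,d\vartheta .
\]
By Minkowski's inequality, the dilation invariance of $dt/t$ and (A4), the $\cl$ norm of the right side is at most $CA_j$.

\emph{Step 5: convergence and continuity.} Apply Steps 2 and 3 to the part of the integral over a subinterval of $(0,t')$, with $t'\le t/2$. In Step 3 this replaces $F^*$ by $\int_0^{t'}|F|\,ds$, which tends to $0$ in $L^{p/n}$. So the limit $t'\to0$ exists, locally uniformly in $t$. For fixed $t'$, the integral over $(t',t)$ is continuous in $t$, by dominated convergence with the bound of Step 1.
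\end{proof}

Thus $B=\sum_jB_j$ is a bounded multilinear map from $X^n$ to $X\cap Z$. Testing against $\cs$ shows that $B$ is the Duhamel integral of $N$ for the semigroup $e^{-t\Lambda^\kappa}$.

\subsection{Gevrey estimates}
We say that $v$ has \emph{level} $k\ge0$ if, for every $t\in(0,T)$, the spectrum of $v(t)$ lies in $\{|\xi|\le kt^{-1/\kappa}\}$. A \emph{weight} is a function $\omega:[0,\infty)\to[0,\infty)$ such that, for all $k,l\ge0$,
\begin{equation}\label{weight}
\omega(k+l)\le\omega(k)+\omega(l),\qquad \omega\big((k^\kappa+l^\kappa)^{1/\kappa}\big)\le\omega(k)+\nu l^\kappa .
\end{equation}
For $W=X$ or $W=Z$, define
\[
\|v\|_{W^\omega}=\inf\Big\{\sum_{r=1}^\infty e^{\omega(k_r)}\|v^r\|_W:\ v=\sum_{r=1}^\infty v^r\text{ in }W,\ \ v^r\text{ has level }k_r\Big\}.
\]
This norm dominates $\|v\|_W$. The space $W^\omega$ on which it is finite is complete, because an absolutely convergent series in it can be regrouped into a single admissible decomposition.

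\begin{lemma}\label{transfer}
Let $y(t)=e^{-t\Lambda^\kappa}v_0$. There is $C_1$, depending on $\nu$ but not on the weight $\omega$, such that
\begin{gather*}
\|y\|_{X^\omega}+\|y\|_{Z^\omega}\le C_1e^{\omega(0)}\|v_0\|_p,\\
\|B(v_1,\dots,v_n)\|_{X^\omega}+\|B(v_1,\dots,v_n)\|_{Z^\omega}\le C_1T^{(n-1)\delta/\kappa}\prod_{i=1}^n\|v_i\|_{X^\omega}.
\end{gather*}
Moreover $\|y\|_{X_T^\omega}\to0$ as $T\to0$. The second inequality also holds with $X,Z$ in place of $X^\omega,Z^\omega$.
\end{lemma}

\begin{proof}
The function $S_j(\cdot)v_0$ has level $j+1$, and $\omega(j+1)\le\omega(0)+\nu(j+1)^\kappa$. Also $e^{\nu(j+1)^\kappa}A_j=j^{-2}$. So the assertions on $y$ follow from Lemma \ref{linear} and dominated convergence in $j$.

Suppose that $v_i$ has level $k_i$, and let $k=k_1+\dots+k_n$. Then $N(v_1,\dots,v_n)$ has level $k$. Every $\xi$ in the spectrum of $S_j(t-s)N(v_1(s),\dots,v_n(s))$ therefore satisfies
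\[
t|\xi|^\kappa=s|\xi|^\kappa+(t-s)|\xi|^\kappa\le k^\kappa+(j+1)^\kappa .
\]
Hence $B_j(v_1,\dots,v_n)$ has level $k'=(k^\kappa+(j+1)^\kappa)^{1/\kappa}$. By \eqref{weight},
\[
e^{\omega(k')}A_j\le j^{-2}\prod_{i=1}^ne^{\omega(k_i)}.
\]
For general $v_i\in X^\omega$, insert a decomposition of each $v_i$, expand by multilinearity, apply Lemma \ref{duhamel} to each term, and sum. The last assertion is Lemma \ref{duhamel} summed over $j$.
\end{proof}

\subsubsection*{\bf Proof of Theorem \ref{main}}
We first choose $\nu$, $\lambda'>\lambda$ and a weight with $\omega(k)\ge\lambda'k^\gamma$.

If $\kappa\le1$, take $\lambda<\nu<1$, $\lambda'=\nu$ and $\omega(k)=\nu k^\kappa$. Then \eqref{weight} is clear.

If $\kappa>1$, take any $0<\nu<1$ and $\lambda'=\lambda/\nu$. Define $K$ by $\nu\kappa K^{\kappa-1}=\lambda'$, and set
\[
\omega(k)=\nu\big(k^\kappa+(\kappa-1)K^\kappa\big)\quad(k\le K),\qquad\qquad \omega(k)=\lambda'k\quad(k\ge K).
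\]
This function is $C^1$, and $\omega(k)/k$ is nonincreasing. So $\omega$ is subadditive and $\omega(k)\ge\lambda'k$. Also $\omega'(k)\le\nu\kappa k^{\kappa-1}$, which gives the second inequality in \eqref{weight}. We record that
\begin{equation}\label{omega0}
\omega(0)=\nu^{-(\kappa+1)/(\kappa-1)}(\kappa-1)(\lambda/\kappa)^{\kappa/(\kappa-1)}.
\end{equation}

Now suppose that
\begin{equation}\label{small}
nC_1\big(2T^{\delta/\kappa}\|y\|_{X^\omega}\big)^{n-1}\le\tfrac12 .
\end{equation}
By Lemma \ref{transfer}, this holds for every $v_0$ if $T$ is small enough. It also holds under \eqref{time} with $\epsilon=c\,e^{-\omega(0)}$, where $c>0$ depends on $\nu$ but not on $\omega$.

Under \eqref{small}, the map $v\mapsto y+B(v,\dots,v)$ sends the ball of radius $2\|y\|_{X^\omega}$ in $X^\omega$ into itself, with Lipschitz constant at most $1/2$. The Picard iterates therefore converge in $X^\omega$, and by Lemma \ref{transfer} also in $Z^\omega$, to a fixed point $v$. It satisfies
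\[
\|v\|_{Z^\omega}\le\|y\|_{Z^\omega}+\|y\|_{X^\omega}\le C_1e^{\omega(0)}\|v_0\|_p .
\]
Applying Lemma \ref{kernel}(c) to each term of a decomposition of $v$ in $Z^\omega$ gives \eqref{gev}.

It remains to check that $u=\Lambda^{-\beta_0}v$ is a regular solution. Lemma \ref{kernel}(c) also bounds $t^{\beta/\kappa}|v(t)|_\beta$ for all $\beta\ge0$. Since $v\in Z$, interpolation shows that $v$ is continuous on $(0,T)$ with values in every $\hh^\beta_p$, $\beta\ge0$. Identity \eqref{mild} follows from the semigroup property.

For $T'<T$, the unweighted estimate in Lemma \ref{transfer} and \eqref{small} give
\[
\|v-y\|_{X_{T'}}+\|v-y\|_{Z_{T'}}\le\tfrac12\|v\|_{X_{T'}}.
\]
Hence $\|v\|_{X_{T'}}\le2\|y\|_{X_{T'}}\to0$ as $T'\to0$, and so $\|v-y\|_{Z_{T'}}\to0$. Thus $v(t)\to v_0$ in $L^p$ as $t\to0$. \qed

\subsubsection*{\bf Proof of Theorem \ref{radius}}
Choose $\nu$ with $\nu^{-(\kappa+1)/(\kappa-1)}=a$. The formula for $\epsilon$ follows from $\epsilon=c\,e^{-\omega(0)}$ and \eqref{omega0}.

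The Picard iterates do not depend on $\lambda$, $\nu$ or $T$. So all the solutions constructed above agree where they are defined. For every $\lambda$ we therefore have $R(t)\ge\lambda t^{1/\kappa}$ for small $t$, which settles the case $\delta=0$.

Let $\delta>0$ and $u_0\ne0$. For small $t$, take $T=2t$ and choose $\lambda=\lambda(t)$ so that equality holds in \eqref{time}. Then $R(t)\ge\lambda(t)t^{1/\kappa}$ and
\[
a(\kappa-1)(\lambda(t)/\kappa)^{\kappa/(\kappa-1)}=\frac\delta\kappa|\log t|+O(1).
\]
Solving for $\lambda(t)$, and letting $t\to0$ and then $a\to1$, gives \eqref{log}. \qed

\subsection{Outside the range}\label{secneg}
Let $\Gamma=64n$. We take $M_1=\dots=M_n=P(D)$ and $M_0=Q(D)$. For parts (ii) and (iii) of Theorem \ref{neg}, $P=Q=1$. For part (i), $P$ and $Q$ are smooth radial functions from $\R^d\setminus\{0\}$ to $[0,1]$, invariant under $\xi\mapsto\Gamma\xi$, with
\[
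PQ=0,\qquad P=1\ \text{ for }\tfrac12\le|\xi|\le n,\qquad Q=1\ \text{ for }\tfrac1{16}\le|\xi|\le\tfrac18 .
\]
Such functions exist because the dilates of the two annuli by powers of $\Gamma$ are pairwise disjoint. The operators are admissible by (A3).

Let $\cp$ be the set of functions in $\cs$ with even nonnegative Fourier transform. Define
\[
J(f,\phi,t)=\int_{t/2}^t\big\langle e^{-(t-s)\Lambda^\kappa}N(e^{-s\Lambda^\kappa}f,\dots,e^{-s\Lambda^\kappa}f),\,\phi\big\rangle\,ds .
\]
For $f,\phi\in\cp$, and with $\xi=\xi_1+\dots+\xi_n$, this is a positive constant times
\begin{equation}\label{J}
\int_{t/2}^t\!\int e^{-(t-s)|\xi|^\kappa}|\xi|^{b_0}Q(\xi)\hat\phi(\xi)\prod_{i=1}^ne^{-s|\xi_i|^\kappa}|\xi_i|^{b_i}P(\xi_i)\hat f(\xi_i)\,d\xi_1\cdots d\xi_n\,ds .
\end{equation}
In particular, $J$ is nondecreasing in $\hat f$.

\begin{lemma}\label{lower}
Suppose that one of \textup{(H2)--(H4)} fails, or that $P=Q=1$ and \textup{(H1)} fails. Then, for every $0<\tau\le1$, the quantity $J(f,\phi,t)$ is unbounded over $0<t\le\tau$ and $f,\phi\in\cp$ with $\|f\|_p\le1$ and $\|\phi\|_{p'}\le1$. If $\beta_0>\beta_c$, it is unbounded when all $t>0$ are allowed.
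\end{lemma}

\begin{proof}
By homogeneity, it is enough to use $f$ and $\phi$ with uniformly bounded norms. Let $\Psi$ and $\varphi\not\equiv0$ be smooth nonnegative radial functions. We take $\Psi=1$ on $\{|\xi|\le\frac14\}$, $\Psi$ supported in $\{|\xi|\le\frac12\}$, and $\varphi$ supported in $\{\frac1{16}\le|\xi|\le\frac18\}$.

Fix a unit vector $e$. Put $e_1=\dots=e_{n-1}=e$ and $e_n=-(n-1)e$, so that $\sum e_i=0$. For integer powers $L\le H$ of $\Gamma$, define $f_{H,L}\in\cp$ by
\[
\hat f_{H,L}(\xi)=L^{-d/p'}\sum_{i=1}^n\sum_\pm\Psi\Big(\frac{\xi\pm He_i}L\Big).
\]
Then $\|f_{H,L}\|_p\le C$. Its spectrum lies in $\{H/2\le|\xi|\le nH\}$, where $P=1$.

If $|\xi|\le L/8$ and $|\xi_i-He_i|\le L/(8n)$ for $i<n$, then $|\xi_n-He_n|\le L/4$. For $t\le H^{-\kappa}$, the exponentials in \eqref{J} are bounded below on this region. Hence, for every $\phi\in\cp$,
\begin{equation}\label{LB}
J(f_{H,L},\phi,t)\ge c\,t\,H^{b_1+\dots+b_n}L^{nd/p-d}\int_{|\xi|\le L/8}|\xi|^{b_0}Q(\xi)\hat\phi(\xi)\,d\xi .
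\end{equation}

Take $\hat\phi(\xi)=L^{-d/p}\varphi(\xi/L)$. Then $\|\phi\|_{p'}$ does not depend on $L$, and the right side of \eqref{LB} is $c\,t\,H^{b_1+\dots+b_n}L^{b_0+h}$.
\begin{itemize}
\item With $L=H$ and $t=H^{-\kappa}$ this is $cH^{m-\kappa}$. If (H2) fails, let $H\to\infty$. If $\beta_0>\beta_c$, let $H\to0$; this proves the last assertion.
\item With $H=1$ and $t=\tau$ it is $c\,\tau L^{b_0+h}$. If (H3) fails, let $L\to0$.
\end{itemize}

For the two remaining cases we use the functions
\[
g_{K,q}(x)=K^{-1/q}\sum_{k=1}^K\Gamma^{-kd/q}\check\varphi(\Gamma^{-k}x),\qquad 1<q<\infty,\quad K\in\mathbb N .
\]
They belong to $\cp$, and their spectra lie in $\{Q=1\}\cap\{|\xi|\le\frac18\}$. The sum is bounded by $C(1+|x|)^{-d/q}$ for $|x|\le\Gamma^K$, and by $C\Gamma^{-Kd/q}(\Gamma^{-K}|x|)^{-d-1}$ for $|x|>\Gamma^K$. Therefore $\|g_{K,q}\|_q\le C$. On the other hand, for $b\le-d/q$,
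\begin{equation}\label{logsum}
\int|\xi|^b\,\hat g_{K,q}(\xi)\,d\xi=cK^{-1/q}\sum_{k=1}^K\Gamma^{-k(b+d/q)}\ge cK^{1-1/q}.
\end{equation}

If (H4) fails, then $b_0\le-d/p'$. Take $H=L=1$, $t=\tau$ and $\phi=g_{K,p'}$ in \eqref{LB}, and let $K\to\infty$.

If (H1) fails and $P=Q=1$, we may assume $b_1\le-d/p$. Take $f=f_{1,1}+g_{K,p}$, and a fixed $\phi\in\cp$ with $\hat\phi\ge1$ on $\{\frac12\le|\xi|\le2n\}$. In \eqref{J}, keep only $|\xi_1|\le\frac18$ and $|\xi_i-e|\le\frac14$ for $i\ge2$. There $\frac12\le|\xi|\le2n$. So \eqref{logsum} gives $J(f,\phi,\tau)\ge c\,\tau K^{1-1/p}$, which is unbounded in $K$.
\end{proof}

\subsubsection*{\bf Proof of Theorem \ref{neg}}
For (ii) and (iii), take $v_0=\varepsilon f$, where $f,\phi,t$ are given by Lemma \ref{lower} and satisfy $J(f,\phi,t)\ge\varepsilon^{-n-1}$. In (ii) we use $\tau<\varepsilon$. Every Picard iterate, and every mild solution with nonnegative Fourier transform, satisfies $\hat v(s,\xi)\ge e^{-s|\xi|^\kappa}\hat v_0(\xi)$. Inserting this bound into the integral equation gives, for the iterates after the linear one and for such solutions,
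\[
\|v(t)\|_p\ge\langle v(t),\phi\rangle\ge\varepsilon^nJ(f,\phi,t)\ge1/\varepsilon .
\]

For (i), choose $t_k\le1/k$ and $f_k,\phi_k\in\cp$ with $\|f_k\|_p\le1$, $\|\phi_k\|_{p'}\le1$ and $J(f_k,\phi_k,t_k)\ge4^{nk}$. Let $v_0=\varepsilon\sum_{k\ge1}2^{-k}f_k$, so that $\|v_0\|_p\le\varepsilon$.

By (H1), the operators $P(D)\Lambda^{b_i}e^{-s\Lambda^\kappa}$ map $L^p$ into $L^q\cap L^\infty$ for large $q$, uniformly for $t/2\le s\le t$. Hence $f\mapsto J(f,\phi,t)$ is continuous on $L^p$. Applying the monotonicity of $J$ to the partial sums of $v_0$, we obtain
\begin{equation}\label{blow}
J(v_0,\phi_k,t_k)\ge\varepsilon^n2^{nk}.
\end{equation}

Suppose that $u=\Lambda^{-\beta_0}v$ is a regular solution with this datum. Apply $P(D)$ to \eqref{mild} and let $t'\to0$. Since $PQ=0$, we get $P(D)v(t)=P(D)e^{-t\Lambda^\kappa}v_0$. The nonlinearity depends on $v$ only through $P(D)v$. So \eqref{mild} with $t=t_k$ and $t'=t_k/2$ gives, for large $k$,
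\[
J(v_0,\phi_k,t_k)=\big\langle v(t_k)-e^{-t_k\Lambda^\kappa/2}v(t_k/2),\,\phi_k\big\rangle\le C\sup_{0\le s\le t_k}\|v(s)\|_p .
\]
The right side is bounded as $k\to\infty$, which contradicts \eqref{blow}. \qed

\section{PROOF OF APPLICATIONS}

\subsection{Proof of Theorem \ref{decay}}
Since $\beta_c=d/p-\sigma_*$, condition \eqref{crit} is exactly (H1), (H4) and (H3) at $\beta_0=\beta_c$. Theorem \ref{main}, with $\lambda=1/2$, gives a global solution satisfying \eqref{gev}.

For $\zeta\ge1$, let $g(r)=r^\zeta e^{-r^\gamma/2}$. For $0\le k\le d+1$,
\[
|(r\partial_r)^kg(r)|\le C(\zeta+r^\gamma)^kr^\zeta e^{-r^\gamma/2}\le C\zeta^kr^\zeta e^{-r^\gamma/4}\le C^\zeta\zeta^{\zeta/\gamma}.
\]
By (A3), the norm of $g(t^{1/\kappa}\Lambda)$ on $L^p$ is at most $C^\zeta\zeta^{\zeta/\gamma}$. Now write
\[
\Lambda^\zeta u(t)=t^{-\zeta/\kappa}\,g(t^{1/\kappa}\Lambda)\,e^{\frac12(t^{1/\kappa}\Lambda)^\gamma}u(t)
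\]
and use \eqref{gev} with $\beta=0$. \qed

\section{APPENDIX}

\subsection{Quoted inequalities}
See \cite{BL,Gr} for (A1), (A3) and (A5), \cite{GO} for (A2), and \cite{FS} for (A4).

\smallskip\noindent(A1) \emph{Sobolev and interpolation inequalities.} For $1<q\le r<\infty$ we have $\|f\|_r\le C\|\Lambda^{d/q-d/r}f\|_q$. If $\sigma_0<\sigma_1$, $0<\vartheta<1$ and $\sigma=(1-\vartheta)\sigma_0+\vartheta\sigma_1$, then $|f|_\sigma\le C|f|_{\sigma_0}^{1-\vartheta}|f|_{\sigma_1}^\vartheta$. When $\sigma=d/p$, the same right side bounds $\|f\|_\infty$.

\smallskip\noindent(A2) \emph{Kato--Ponce inequality.} Let $z>0$, $1<q,r<\infty$ and $1/p=1/q+(n-1)/r$. For Schwartz functions $w_i$,
\[
\|\Lambda^z(w_1\cdots w_n)\|_p\le C\sum_{k=1}^n\|\Lambda^zw_k\|_q\prod_{i\ne k}\|w_i\|_r .
\]
This follows by induction from the usual inequality for two factors.

\smallskip\noindent(A3) \emph{Mikhlin's theorem.} Let $g$ be a smooth function on $(0,\infty)$ with values in a Hilbert space $\mathcal H$. If $\|(r\partial_r)^kg(r)\|_{\mathcal H}\le A$ for $0\le k\le d+1$, then $g(\Lambda)$ maps $L^q$ to $L^q(\R^d;\mathcal H)$ with norm at most $C_qA$, for $1<q<\infty$.

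\smallskip\noindent(A4) \emph{Fefferman--Stein inequality.} For $1<p,n<\infty$, the operator $\cm$, acting in $x$, is bounded on $\cl$, uniformly in $T$.

\smallskip\noindent(A5) \emph{Vector-valued extension.} If $2\le n\le p$, a bounded linear operator on $L^p$, acting in $x$, is bounded on $\cl$, uniformly in $T$. This is the Marcinkiewicz--Zygmund theorem for $n=2$ and Fubini's theorem for $n=p$. The other cases follow by complex interpolation.

\subsection{Proof of Lemma \ref{kernel}}
By scaling we may take $t=1$.

Let $j\ge2$. The symbol $|\xi|^\sigma\psi_j(|\xi|)e^{-|\xi|^\kappa}$ is smooth and supported in $\{j-1\le|\xi|\le j+1\}$. Its derivatives up to any fixed order are bounded by $Cj^Ce^{-(j-1)^\kappa}$. Since $\nu<1$, integration by parts bounds the kernel by $C_kA_j(1+|x|)^{-k}$ for every $k$.

Let $j=1$. Suppose that a symbol is supported in $\{|\xi|\le2\}$ and that its derivatives of each order $k$ are $O(|\xi|^{\sigma-k})$, where $\sigma>-d$. A dyadic decomposition bounds its kernel by
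\[
C\sum_{l\le1}2^{l(d+\sigma)}(1+2^l|x|)^{-d-\sigma-1}\le C(1+|x|)^{-d-\sigma}.
\]
This proves (a).

For $\sigma>0$, the majorant in (a) is radial, decreasing and integrable, which gives (b). For $\sigma=0$ only the case $j=1$ needs comment. The symbol $\psi_1(|\xi|)$ has a Schwartz kernel. The symbol $\psi_1(|\xi|)(e^{-|\xi|^\kappa}-1)$ is covered by the last estimate, with $\kappa$ in place of $\sigma$. So (b) holds in this case too.

The same arguments show that the kernel of $|\xi|^\beta\psi_j(|\xi|)e^{\lambda|\xi|^\gamma}$ has $L^1$ norm at most $Cj^Ce^{\lambda(j+1)^\gamma}$. If $f$ has spectrum in $\{|\xi|\le k\}$, only the indices $j\le k+1$ contribute. Therefore
\[
\|\Lambda^\beta e^{\lambda\Lambda^\gamma}f\|_p\le C(1+k)^Ce^{\lambda(k+2)^\gamma}\|f\|_p\le Ce^{\lambda'k^\gamma}\|f\|_p,
\]
which is (c). \qed

\end{document}
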